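\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\DA}{D_{\mathbf{A}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\sps}[2]{\langle #1,#2\rangle}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\title[The Landau gaps are the widest]{Massless Dirac fermions in a
bounded magnetic field: the Landau gaps are the widest}
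\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10; Secondary 47A53, 35P15}
\keywords{Magnetic operator, Dirac operator, spectral gap, Landau
levels, rigidity}

\begin{document}

\begin{abstract}
We consider a two-dimensional massless Dirac operator $\DA$ whose
magnetic field $B$ is only assumed to be bounded. We show that every
spectral gap of $\DA^2$, at any energy, has length at most
$2\|B\|_\infty$, and that a single gap of this length forces $B$ to be
constant. The same holds for the magnetic Laplacian. This yields a
converse to Iwatsuka's theorem: the essential spectrum has a gap of
the maximal length if and only if $B$ tends, in local mean, to a
non-zero constant at infinity. For the first gap we replace the
supremum of the field by its flux, and deduce that every non-trivial
magnetic quantum dot of non-positive flux binds a state below the first
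Landau level. In addition, we bound the gaps of $\DA+V$ uniformly in
the electric potential $V$, and we extend the main inequality to all
dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Near the Fermi energy the electrons of graphene obey a massless Dirac
equation in the plane \cite{CN}. The free Dirac operator has no
spectral gap, and its particles pass through electrostatic barriers by
Klein tunnelling. To trap them one first opens a gap and then
places states in it. A homogeneous magnetic field $B_0$ does the first
job, since it replaces the spectrum by the Landau levels
$\pm\sqrt{2nB_0}$, whose squares are $2B_0$ apart.

De Martino, Dell'Anna and Egger \cite{DDE} proposed to do the second
job by weakening the field in a bounded region. Such magnetic quantum
dots, $B=B_0+b$ with $b$ vanishing at infinity, were analysed by
K\"onenberg and Stockmeyer \cite{KS}. Extending a theorem of Iwatsuka
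\cite{Iw}, they showed that the essential spectrum still consists of the
Landau levels. They found eigenvalues in the first gap when $b\le0$, and
they proved that the eigenfunctions in the gaps are strongly localized.
All of this takes place in gaps inherited from the homogeneous field.
One would like to know whether other fields do better. Can an
inhomogeneous field of the same strength open a wider gap, perhaps at
high energy or with the help of an electric potential? Is a quantum dot
the only way of keeping the Landau gaps? Does the sign of the flux of
$b$ suffice to produce a bound state?

In this article we address these questions without assuming decay,
periodicity, symmetry, smoothness or a sign of the field. No gap of
the squared Dirac operator is longer than $2\|B\|_\infty$, and only the
homogeneous field has a gap of this length. Consequently, one gap of
maximal length in the essential spectrum characterizes the quantum dots.
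Every non-trivial dot of non-positive flux has a bound state in the
first gap. Finally, no electric potential can produce a gap of the Dirac
operator that is more than $\sqrt2$ times the first Landau gap. The next
section contains the statements and their relation to earlier work.

\section{Results}
Let $B=\partial_1A_2-\partial_2A_1$ and $V$ be real functions on $\R^2$.
With $\bp=-\ri\nabla$, $\bpi=\bp-\bA$ and $d=\pi_1+\ri\pi_2$ we study
\begin{equation*}
 \DA=\bsig\cdot\bpi=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\qquad
 H=\DA+V,\qquad S=S(B,V)=\bpi^2+V .
\end{equation*}
The first two operators act in $L^2(\R^2;\C^2)$ and the third in
$L^2(\R^2)$. Each result uses one of the following assumptions.
\begin{itemize}
\item[(A1)] $B,V\in L^\infty(\R^2)$.
\item[(A2)] $B\in L^q_{\rm loc}(\R^2)$ for some $q>1$, and
$V\in L^p_{\rm loc}(\R^2)$ for some $p>2$.
\end{itemize}
A \emph{gap} of a self-adjoint operator is a bounded connected component
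of the complement of its spectrum in $\R$. Suprema are essential
suprema, and equalities between fields hold almost everywhere. We set
\begin{equation*}
 \omega_\pm=\sup(\pm B+V)+\sup(\pm B-V),\qquad
 \omega=\max\{\omega_+,\omega_-\}.
\end{equation*}
Then $\omega\le2\|B\|_\infty+\sup V-\inf V$. If $V=sB$ with $|s|\le1$,
then $\omega=2\|B\|_\infty$. This covers the magnetic Laplacian and both
components of the Pauli operator. Our main result is the following.

\begin{theorem}\label{T1}
Assume {\rm(A1)}.
\begin{itemize}
\item[(a)] Every gap $(E,E')$ of $S$ satisfies $E'-E\le\omega$. Equality
holds for some gap if and only if $B$ and $V$ are constant and $B\ne0$.
\item[(b)] We have $0\in\sigma(\DA)$, and every gap
$(\lambda,\lambda')\subset(0,\infty)$ of $\DA$ satisfies
\[
 \lambda'^2-\lambda^2\le2\|B\|_\infty .
\]
Equality holds for some gap if and only if $B$ is a non-zero constant.
\end{itemize}
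\end{theorem}
The proof is given in Section \ref{gaps}.

\begin{remark}
For $B_0>0$ write $l_n=\operatorname{sgn}(n)\sqrt{2|n|B_0}$, $n\in\Z$.
By the theorem, a non-constant field with $|B|\le B_0$ puts spectrum of
$\DA$ into every interval $(l_n,l_{n+1})$. Note also that the bound does
not depend on the energy. Plane waves cut off to a disc give only
$E'-E=O(\sqrt{E\|B\|_\infty})$ for large $E$.
\end{remark}

\begin{remark}
Earlier work on magnetic gaps deals mostly with their existence or
their number, for periodic or translation invariant fields
\cite{HH,HK,EK}. For spectral rigidity on a torus, where the whole
spectrum is given, see \cite{ER}. The closest upper bound that we know is
due to Onishi and Fu \cite{OF}. From optical sum rules they obtain, in
our units, $E'-E\le4\pi\varrho/|C|$ for an insulator of density $\varrho$
and Chern number $C\neq0$. They point out that Landau levels saturate this
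bound, and that a superlattice potential added to a Landau level system
cannot raise its gap above the cyclotron energy. Theorem \ref{T1} needs
no information on $\varrho$ or $C$, so that it applies to every gap, and
it determines the case of equality.
\end{remark}

\begin{remark}
We compress $\DA$ to the states above the gap. The length of the gap
then enters a Lichnerowicz-type estimate in the way positive scalar
curvature does, while an index forbids the compressed operator to be
invertible. Playing an index against such an estimate is the method of
Gromov and Lawson \cite{GL}; see also \cite{VW}. The index is a
hands-on version of Roe's coarse index \cite{Roe}. The latter was combined
with supersymmetry to study Landau levels in \cite{LT,KLT}.
\end{remark}

The next result concerns the essential spectrum. Let
\[
 \beta=\lim_{R\to\infty}\|\one_{\{|\bx|>R\}}B\|_\infty .
\]

\begin{theorem}\label{T2}
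Let $B$ be bounded. If $(\lambda,\lambda')\subset(0,\infty)$ does not meet
$\sess(\DA)$, then $\lambda'^2-\lambda^2\le2\beta$. For $\beta>0$ the
following statements are equivalent.
\begin{itemize}
\item[(i)] There is such an interval with $\lambda'^2-\lambda^2=2\beta$.
\item[(ii)] Some open subinterval of $(0,\infty)$ of length $2\beta$ does
not meet $\sess(\bpi^2)$.
\item[(iii)] For $B_0=\beta$ or for $B_0=-\beta$ we have
$\int_{|\bx-\by|<1}|B(\bx)-B_0|\,d\bx\to0$ as $|\by|\to\infty$.
\item[(iv)] $\sess(\DA)=\{\pm\sqrt{2n\beta}:n\in\N_0\}$.
\end{itemize}
\end{theorem}
This theorem is also proven in Section \ref{gaps}. That (iii) implies the
other statements is essentially contained in \cite{Iw,KS}. The new part
is the converse.

For the first gap the supremum can be replaced by the flux, and the
field may be unbounded. Given $B_0>0$, write $B=B_0+b$ and
\[
 \phi(r)=\frac1{2\pi}\int_{|\bx|<r}b\,d\bx,\qquad
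 \Phi=\limsup_{R\to\infty}\frac1{\log R}\int_1^R\phi(r)\,\frac{dr}r
 \in[-\infty,\infty].
\]
If $b$ is integrable, then $\Phi=\frac1{2\pi}\int b$ is its total flux.

\begin{theorem}\label{T3}
Let $B$ satisfy {\rm(A2)}, let $B_0>0$ and $l_1=\sqrt{2B_0}$.
\begin{itemize}
\item[(a)] Suppose that $\Ker d^*=\{0\}$ and
$\sess(dd^*)\subset[2B_0,\infty)$. Then the eigenvalues $\lambda_j$ of
$\DA$ in $(0,l_1)$, counted with multiplicity, satisfy
\begin{equation}\label{sum}
 \sum_j\Big(\frac{l_1^2}{\lambda_j^2}-1\Big)\ge-\Phi .
\end{equation}
The inequality is strict if the sum is finite and $b\not\equiv0$.
\item[(b)] If $\|\one_{\{|\bx|>R\}}b\|_\infty\to0$ as $R\to\infty$, then the
hypotheses of {\rm(a)} hold. If moreover $b\not\equiv0$ and $\Phi\le0$,
then $\DA$ has an eigenvalue in $(0,l_1)$.
\item[(c)] Suppose only that $\sigma(\DA)\cap(0,l_1)=\emptyset$. Then,
possibly after replacing $B$ by $-B$, either $B\equiv B_0$ or $\Phi>0$.
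In particular $l_1^2\le2|\overline B|$ whenever the mean
$\overline B=\lim_{r\to\infty}(\pi r^2)^{-1}\int_{|\bx|<r}B$ exists.
\end{itemize}
\end{theorem}
The proof is given in Section \ref{flux}.

\begin{remark}
In \cite[Theorem 1]{KS} eigenvalues in $(0,l_1)$ are obtained under the
pointwise condition $b\le0$, and it is shown that there are none if
$b\ge0$. Hence the threshold $\Phi=0$ in (b) is optimal. For periodic
fields the last inequality in (c) is an instance of the bound of
\cite{OF}. Our proof applies the commutator argument of Berger and Shaw
\cite{BS} to the Aharonov--Casher zero modes \cite{AC}.
\end{remark}

We now admit an electric potential in the Dirac operator. Its size and
its behaviour at infinity are arbitrary.

\begin{theorem}\label{T4}
Assume {\rm(A2)} and $\beta<\infty$. Then every closed interval of length
$2\sqrt\beta$ meets $\sess(\DA+V)$.
\end{theorem}
This theorem is proven in Section \ref{electric}.

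\begin{remark}
For $V=0$ and constant $B$ there is a gap of length $\sqrt{2\beta}$. The
best constant in Theorem \ref{T4} therefore lies between $\sqrt2$ and $2$;
we have not determined it. Conditions on $V$ that exclude gaps are given
in \cite{SU} for $B=0$, and in \cite{MS} in the presence of a field. For
$B=0$ the theorem expresses the robustness of a single Dirac cone under
time-reversal invariant perturbations, which is familiar from topological
insulators. Our point is the bound in a magnetic field. The trial state
is the vortex zero mode of \cite{JR,FK}, which is protected by a mod $2$
index \cite{AS}.
\end{remark}

Finally, let $B=(B_{jk})=(\partial_jA_k-\partial_kA_j)$ be a bounded
magnetic field on $\R^n$, $n\ge2$. Let $D=\sum_j\gamma_j\pi_j$ be its Dirac
operator, and put $\Lambda=\frac12\sup_\bx\Tr|B(\bx)|$. For $n=2,3$ this is
the supremum of the field strength.

\begin{theorem}\label{T5}
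Let $V$ be real, bounded and Lipschitz on $\R^n$. Every gap $(E,E')$ of
$\bpi^2+V$ or of $D^2+V$ satisfies
\[
 (E'-E-2\Lambda)_+^2\,(E'-\Lambda-\sup V)\le\|\nabla V\|_\infty^2 .
\]
In particular $E'-E\le2\Lambda$ if $V=0$.
\end{theorem}

\noindent{\it Plan of the article}: Section \ref{prelim} collects
background material and the index lemma. Theorems \ref{T1} and \ref{T2}
are proven in Section \ref{gaps}, and Theorems \ref{T3}, \ref{T4} and
\ref{T5} in Sections \ref{flux}, \ref{electric} and \ref{higher}. Two
technical lemmas are proven in the appendices.

\section{Preliminaries}\label{prelim}
\subsection{Gauges and supersymmetry}\label{susy}
We recall some facts from \cite[Sections 3 and 4]{KS}, writing
$z=x_1+\ri x_2$. Under (A2) there is $h\in W^{2,q}_{\rm loc}$ with
$\Delta h=B$ (we may assume $p,q<\infty$). This function is continuous, and
$\bA=(-\partial_2h,\partial_1h)$ is a vector potential for $B$. The
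operators $\DA$ and $H$ are essentially self-adjoint on $C_0^\infty$, so
their domains are the maximal ones. Vector potentials in $L^t_{\rm loc}$,
$t>2$, with the same curl are gauge equivalent. In the gauge just chosen,
\begin{equation}\label{dbar}
 d=-2\ri e^{-h}\partial_{\bar z}e^{h},\qquad
 d^*=-2\ri e^{h}\partial_ze^{-h}.
\end{equation}
Thus $\Ker d$ and $\Ker d^*$ consist of the square integrable functions
$Fe^{-h}$ and $\overline Fe^{h}$, respectively, with $F$ entire.

The spectrum of $\DA$ is symmetric, $\DA^2=d^*d\oplus dd^*$, and the two
summands are unitarily equivalent on the complements of their kernels.
Complex conjugation changes $B$ into $-B$ and exchanges the roles of $d$
and $d^*$.

If $B$ is bounded, then $d$ and $d^*$ have the common domain
$\mathcal Q=\{\psi\in L^2:\bpi\psi\in L^2\}$. It is the form domain of $S$,
it has $C_0^\infty$ as a core \cite{Si}, and on it
\begin{equation}\label{lich}
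 d^*d=\bpi^2-B,\qquad dd^*=\bpi^2+B .
\end{equation}

For a bounded field on $\R^n$ we can use the transversal gauge
$A_j(\bx)=\sum_k\int_0^1sx_kB_{kj}(s\bx)\,ds$, in which
$|\bA(\bx)|\le\Lambda|\bx|/2$. That it produces the field $B$ is seen by
mollifying $B$. The $\gamma_j$ are anticommuting Hermitian involutions on
$\Sigma=\C^{2^{\lfloor n/2\rfloor}}$, and \eqref{lich} becomes
\begin{equation}\label{lichn}
 D^2=\bpi^2+\mathcal R,\qquad
 \mathcal R=\ri\sum_{j<k}B_{jk}\gamma_j\gamma_k,\qquad
 \|\mathcal R\|=\Lambda .
\end{equation}
For even $n$ there is a Hermitian involution $\Gamma$ that anticommutes with
all $\gamma_j$; for $n=2$ it is $\sigma_3$. An operator is \emph{even} if it
commutes with $\Gamma$ and \emph{odd} if it anticommutes with it.

\subsection{Regular operators}\label{regular}
We call a bounded operator $K$ \emph{regular} if
$\xi\mapsto e^{\ri\xi\cdot\bx}Ke^{-\ri\xi\cdot\bx}$ is $C^\infty$ in the
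operator norm. This notion is gauge invariant. The regular operators form
a $*$-algebra which is closed under the holomorphic functional calculus.
If $K$ is regular, then the commutators $[K,x_j]$ are bounded and $K$
preserves the domain of $|\bx|^m$ for each $m\in\N$. Functions in all of
these domains will be called \emph{rapidly decreasing}.

Conjugation by $e^{\ri\xi\cdot\bx}$ replaces $\bpi$ by $\bpi-\xi$. This
changes $\DA$ by a bounded operator and $\bpi^2$ by a relatively bounded
one. A Neumann series and a contour integral now give two facts. First,
if $W$ is a bounded Hermitian matrix potential and $\mu$ is a real number
outside the spectrum of $\bpi^2+W$, then
$P=\one_{(-\infty,\mu)}(\bpi^2+W)$ and $\pi_jP$ are regular. Second, under
(A2), the resolvent of $\DA$ is regular, and so are its integrals against
continuous functions along compact contours in the resolvent set.

\subsection{An index obstruction}
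\begin{lemma}\label{index}
Let $B$ be a bounded field on $\R^n$, and let $K$ be a regular self-adjoint
operator in $L^2(\R^n;\Sigma)$. If $n$ is even, assume that $K$ is odd.
Then $0\in\sigma(D+K)$.
\end{lemma}
\begin{proof}
Let $n$ be even and use the transversal gauge. The space
\[
 \mathcal W=\{\Psi\in H^1(\R^n;\Sigma\otimes\Sigma):|\bx|\Psi\in L^2\}
\]
is compactly embedded in $L^2$. For $s\in[0,1]$ let $D_s$ be the Dirac
operator with potential $s\bA$. We let $D_s$, $\mathcal R$ and $K$ act on
the first factor $\Sigma$. Fix $\kappa>0$ and put
\[
 X=\sum_jx_j\,\Gamma\otimes\gamma_j,\qquad L_s=D_s+\kappa X .
\]
The operators $L_s:\mathcal W\to L^2$ are bounded and depend continuously
on $s$ in norm. We have $X^2=|\bx|^2$ and $D_sX+XD_s=M$, where
$M=\sum_jM_j$ and $M_j=-\ri\gamma_j\Gamma\otimes\gamma_j$. By \eqref{lichn},
\[
 \|L_s\Psi\|^2=\|(\bp-s\bA)\Psi\|^2+\kappa^2\||\bx|\Psi\|^2
 +\sps{\Psi}{(s\mathcal R+\kappa M)\Psi}.
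\]
Hence $\|\Psi\|_{\mathcal W}\le C(\|L_s\Psi\|+\|\Psi\|)$, and $L_s$ is
semi-Fredholm.

The $M_j$ are commuting Hermitian involutions. The matrix
$\gamma_k\otimes1$ anticommutes with $M_k$ and commutes with the other
$M_j$. So the $2^n$ joint eigenspaces have equal dimension, which must be
one. The operator $L_0$ is self-adjoint on $\mathcal W$, and its square
$\bp^2+\kappa^2|\bx|^2+\kappa M$ is a harmonic oscillator. Its kernel is
spanned by $e^{-\kappa|\bx|^2/2}v$ with $Mv=-nv$.

Both $L_s$ and $K$ exchange the two eigenspaces of $\Gamma\otimes\Gamma$.
Regard them as maps from the eigenspace that contains $\Ker L_0$ to the
other one. Then $L_0$ has index $1$. The index is stable under homotopies
and compact perturbations \cite[Section IV.5]{Ka}, so $L_1+K$ has index $1$
as well. Thus $(D+K+\kappa X)\Psi=0$ for some normalized
$\Psi\in\mathcal W$. Since $K$ is odd,
\[
 M':=(D+K)X+X(D+K)=M+\sum_j[K,x_j]\,\Gamma\otimes\gamma_j
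\]
is bounded, and it does not depend on $\kappa$. Expanding
$\|(D+K+\kappa X)\Psi\|^2=0$ gives $\|(D+K)\Psi\|^2\le\kappa\|M'\|$. Now let
$\kappa\to0$.

For odd $n$ we apply this result on $\R^{n+1}$ to the operator
$(D+K)\otimes\sigma_1+p_{n+1}\otimes\sigma_2$, whose square is
$(D+K)^2+p_{n+1}^2$.
\end{proof}

\section{The gaps of $S$ and $\DA$}\label{gaps}
In this section we prove Theorems \ref{T1} and \ref{T2}, assuming (A1).
The inequality follows from Lemma \ref{index} and the identity
\eqref{key} below. The case of equality requires a study of the remainder
terms in that identity.

\subsection{The compressed Dirac operator}\label{compress}
Fix a gap $(E,E')$ of $S$ and put
\[
 g=E'-E,\qquad P=\one_{(-\infty,E]}(S)\ne0,\qquad Q=1-P .
\]
Let $T=QdQ$, as an operator in $\Ran Q$ with domain $Q\mathcal Q$. We have
\[
 QdQ+P=d+K_0,\qquad K_0=P-(d^*P)^*-QdP,
\]
and $K_0$ is regular by Subsection \ref{regular}. Hence $T$ is closed and
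$T^*=Qd^*Q$. Lemma \ref{index}, with
$K=\left(\begin{smallmatrix}0&K_0^*\\K_0&0\end{smallmatrix}\right)$, shows
that
\begin{equation}\label{noninv}
 T:Q\mathcal Q\to\Ran Q\quad\text{is not bijective.}
\end{equation}

Define
\[
 w_1=\sup(B+V)-(B+V),\quad w_2=\sup(B-V)-(B-V),\quad \alpha=E+\sup(B-V).
\]
For $\psi\in Q\mathcal Q$ and $f\in\Ran P$ the quadratic forms
\[
 r_1[\psi]=\sps{\psi}{(S-E')\psi}+\sps{\psi}{w_1\psi},\qquad
 r_2[f]=\sps{f}{(E-S)f}+\sps{f}{w_2f}
\]
are sums of two non-negative terms. By \eqref{lich},
\begin{equation}\label{two}
 \|d\psi\|^2=(\alpha+g-\omega_+)\|\psi\|^2+r_1[\psi],\qquad
 \|d^*f\|^2=\alpha\|f\|^2-r_2[f].
\end{equation}
The second identity shows that $\alpha\ge0$ and $\|d^*P\|^2\le\alpha$. By
duality, $\|Pd\psi\|^2\le\alpha\|\psi\|^2$. Since
$\|T\psi\|^2=\|d\psi\|^2-\|Pd\psi\|^2$, we obtain
\begin{equation}\label{key}
 \|T\psi\|^2=(g-\omega_+)\|\psi\|^2+r_1[\psi]
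 +\big(\alpha\|\psi\|^2-\|Pd\psi\|^2\big),
\end{equation}
where the last two terms are non-negative. The same argument for the
field $-B$ applies to $T^*$. Therefore
\[
 \|T\psi\|^2\ge(g-\omega_+)\|\psi\|^2,\qquad
 \|T^*\psi\|^2\ge(g-\omega_-)\|\psi\|^2 .
\]
If $g>\omega$, then $T$ and $T^*$ are both bounded below, contrary to
\eqref{noninv}. This proves
\begin{equation}\label{main}
 g\le\omega .
\end{equation}

\subsection{The case of equality}
We call $(B_\infty,V_\infty)$ a \emph{limit} of $(B,V)$ if it is the
weak-$*$ limit in $L^\infty$ of a sequence of translates
$(B,V)(\cdot+\by_k)$. If $|\by_k|\to\infty$ we speak of a \emph{limit at
infinity}. Every sequence of translates has a convergent subsequence.

Let $U$ be the multiplication by $z/|z|$. For real $\mu\notin\sigma(S)$ and
$P_\mu=\one_{(-\infty,\mu)}(S)$ the \emph{Hall index} is
\[
 \nu(S,\mu)=\ind(P_\mu UP_\mu+1-P_\mu).
\]
If $B\ne0$ and $V$ are constant and $N$ Landau levels lie below $\mu$, then
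\begin{equation}\label{hall}
 \nu(S,\mu)=\epsilon\,N\operatorname{sgn}B
\end{equation}
with a universal sign $\epsilon$; see \cite{ASS}. The next two lemmas are
proven in Appendices \ref{appA} and \ref{appB}.

\begin{lemma}\label{limits}
Let $(B_\infty,V_\infty)$ be a limit of $(B,V)$ and
$S_\infty=S(B_\infty,V_\infty)$.
\begin{itemize}
\item[(a)] We have $\sigma(S_\infty)\subset\sigma(S)$. For a limit at
infinity, $\sigma(S_\infty)\subset\sess(S)$.
\item[(b)] For real $\mu\notin\sigma(S)$ the Hall index is well defined, and
$\nu(S_\infty,\mu)=\nu(S,\mu)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{zeros}
Let $B$ and $W$ be bounded, and let $u\not\equiv0$ be a weak solution of
$\bpi^2u=Wu$ on $\R^2$ with $u,\bpi u\in L^2_{\rm loc}$. Then $u\ne0$ almost
everywhere.
\end{lemma}

When dealing with limits we use the vector potential
\begin{equation}\label{gauge}
 (A_1+\ri A_2)(z)=\frac{\ri}{2\pi}\int_\C\Big[\frac1{\bar z-\bar w}
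 +\one_{\{|w|>1\}}\Big(\frac1{\bar w}+\frac{\bar z}{\bar w^2}\Big)\Big]
 B(w)\,d^2w .
\end{equation}
It satisfies $\partial_z(A_1+\ri A_2)=\ri B/2$, that is,
$\operatorname{div}\bA=0$ and $\operatorname{curl}\bA=B$. The square bracket
is a continuous function of $z$ with values in $L^1(d^2w)$. Hence weak-$*$
convergence of a sequence of fields implies locally uniform convergence of
their potentials.

\begin{lemma}\label{extremal}
In the setting of Subsection \ref{compress} assume that $g\ge\omega_+$.
\begin{itemize}
\item[(a)] If $\alpha=0$, then $B-V$ is constant.
\item[(b)] If $\Ker T\ne\{0\}$, then $B$ and $V$ are constant.
\item[(c)] If $T$ is not bounded below, then $(B,V)$ has a constant limit
with $B_\infty=g/2$ and $B_\infty+V_\infty=E'-\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $0\ne f\in\Ran P$. By \eqref{two}, $d^*f=0$ and $w_2f=0$. The
first equation shows that $f$ has only isolated zeros. Hence $w_2=0$.

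For the other parts let $\psi\in Q\mathcal Q$ and $f=Pd\psi$. Then
$d\psi-f=T\psi$ and $\sps{d^*f}{\psi}=\|f\|^2$. From \eqref{two} and
\eqref{key} we get
\[
 \|d^*f-\alpha\psi\|^2+r_2[f]=\alpha\big(\alpha\|\psi\|^2-\|f\|^2\big)
 \le\alpha\|T\psi\|^2 .
\]
Also $r_1[\psi]\le\|T\psi\|^2$. Thus the function
\[
 \mathcal E=|d\psi-f|^2+|d^*f-\alpha\psi|^2+w_1|\psi|^2+w_2|f|^2
\]
satisfies
\begin{equation}\label{error}
 \int\mathcal E\le(2+\alpha)\|T\psi\|^2 .
\end{equation}

(b) If $T\psi=0$ and $\psi\neq0$, then
\begin{equation}\label{system}
 d\psi=f,\qquad d^*f=\alpha\psi,\qquad w_1\psi=0,\qquad w_2f=0 .
\end{equation}
The first two equations give $\bpi^2\psi=(\alpha+B)\psi$ and
$\bpi^2f=(\alpha-B)f$. Lemma \ref{zeros} yields $w_1=0$. If $\alpha>0$, then
$f\ne0$ and the same lemma yields $w_2=0$. If $\alpha=0$, then $w_2=0$ by
(a).

(c) Choose normalized $\psi_k$ with $T\psi_k\to0$, and let $f_k$ and
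$\mathcal E_k$ be as above. By \eqref{key}, $g=\omega_+$. By \eqref{error},
$\varepsilon_k:=k^{-1}+\int\mathcal E_k\to0$. The sequences $f_k$,
$d\psi_k$ and $d^*f_k$ are bounded in $L^2$. So, by \eqref{lich},
\[
 \mathcal F_k=|\psi_k|^2+|f_k|^2+|\bpi\psi_k|^2+|\bpi f_k|^2
 +\mathcal E_k/\varepsilon_k
\]
has integral at most $C$, with $C$ independent of $k$. There is a point
$\by=\by_k$ at which
\begin{equation}\label{centre}
 \int e^{-|\bx-\by|}\mathcal F_k(\bx)\,d\bx
 \le2C\int_{|\bx-\by|<1}|\psi_k|^2\,d\bx ,
\end{equation}
because the $\by$-integral of the left side is at most $2\pi C$ and that of
the right side equals $2\pi C$. The left side is positive.

We translate $\by_k$ to the origin and pass to the gauge \eqref{gauge} for
the translated field. We then multiply $\psi_k$ and $f_k$ by a common
constant so that $\int_{|\bx|<1}|\psi_k|^2=1$. By \eqref{centre} the new
sequences $\psi_k,f_k$ are bounded in $H^1_{\rm loc}$, and the new
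$\mathcal E_k$ tend to zero in $L^1_{\rm loc}$. Along a subsequence the
fields converge weak-$*$ to some $(B_\infty,V_\infty)$, the vector
potentials converge locally uniformly, and $\psi_k\to\psi\neq0$ and
$f_k\to f$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The
pair $(\psi,f)$ therefore solves \eqref{system} for the field $B_\infty$,
with $w_1$ and $w_2$ replaced by the non-negative functions
\[
 \sup(B+V)-(B_\infty+V_\infty)\quad\text{and}\quad
 \sup(B-V)-(B_\infty-V_\infty).
\]
As in (b), both functions vanish. Hence $2B_\infty=\omega_+=g$ and
$B_\infty+V_\infty=\sup(B+V)=E'-\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) The inequality is \eqref{main}. Constant fields with $B\ne0$ have gaps
of length $2|B|=\omega$. Conversely, let $g=\omega$. It suffices to show
that $B$ and $V$ are constant, since then $2|B|=g>0$. Lemma \ref{extremal}
applies to $T$. It also applies to $T^*$, with $-B$ in place of $B$ and
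$\alpha'=E+\sup(-B-V)\ge0$ in place of $\alpha$. We are done by part (b) of
that lemma if $T$ or $T^*$ has a kernel, and by part (a) if
$\alpha=\alpha'=0$.

It remains to exclude that $T$ and $T^*$ are injective and
$\alpha+\alpha'>0$. In that case neither operator is bounded below, by
\eqref{noninv}. Lemma \ref{extremal}(c) provides two constant limits. Their
magnetic fields are $g/2$ and $-g/2$, and their lowest Landau levels are
$E'-\alpha$ and $E'-\alpha'$. Fix $\mu\in(E,E')$, and let $N$ and $N'$ be the
numbers of their Landau levels below $\mu$. By Lemma \ref{limits}(a) no
level lies in $(E,E')$, so $\alpha+\alpha'>0$ implies $N+N'>0$. But Lemma
\ref{limits}(b) and \eqref{hall} give
$\epsilon N=\nu(S,\mu)=-\epsilon N'$, a contradiction.

(b) Lemma \ref{index} with $K=0$ gives $0\in\sigma(\DA)$. By supersymmetry,
one of the operators $d^*d=S(B,-B)$ and $dd^*=S(B,B)$ has the same spectrum
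as $\DA^2$. Then $(\lambda^2,\lambda'^2)$ is one of its gaps, and we apply
(a) with $\omega=2\|B\|_\infty$.
\end{proof}

\subsection{The essential spectrum}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $B_\infty$ be a limit of $B$ at infinity, with Dirac operator
$D_\infty$. Then $|B_\infty|\le\beta$. Lemma \ref{limits}(a), applied to
$S(B,\pm B)$, gives $\sigma(D_\infty)\subset\sess(\DA)$. The spectrum of
$D_\infty$ is symmetric and unbounded, and it contains $0$. So
$(\lambda,\lambda')$ lies in a gap of $D_\infty$, and Theorem \ref{T1}(b)
gives $\lambda'^2-\lambda^2\le2\beta$. Now let $\beta>0$.

\emph{Each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} Under (i), Theorem
\ref{T1}(b) shows that every limit at infinity is one of the constants
$\pm\beta$. Under (ii), note that $0\in\sigma(D_\infty)$ and \eqref{lich}
imply $\inf\sigma(S(B_\infty,0))\le\beta$. The interval in (ii) has right
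endpoint at least $2\beta$, so it lies in a gap of $S(B_\infty,0)$. Theorem
\ref{T1}(a) leads to the same conclusion.

The mean of $B$ over $\{|\bx-\by|<1\}$ is thus a continuous function of
$\by$ which accumulates only at $\pm\beta$ as $|\by|\to\infty$. The exterior
of a disc is connected, so the mean converges to one of these values, say
$B_0$. Since $|B|\le\beta+o(1)$, we have
$|B-B_0|\le\operatorname{sgn}(B_0)(B_0-B)+o(1)$ at infinity. This gives
(iii).

\emph{{\rm(iii)} implies {\rm(ii)} and {\rm(iv)}.} We may take $B_0=\beta$.
The $L^2$ norms of $b=B-\beta$ on unit squares tend to zero at infinity. By
the inequalities of H\"older and Sobolev on each square and Rellich's
theorem, $|b|^{1/2}(\bp^2+1)^{-1/2}$ is compact. By the diamagnetic
inequality the same holds with $\bpi$ in place of $\bp$. For such fields
\cite[Lemma 1]{KS} states that either $\sess(d^*d)=\emptyset$, or
$\sess(d^*d)=2\beta\N_0$ and $\sess(dd^*)=2\beta\N$. Lemma \ref{limits}(a)
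excludes the first case, and (iv) follows. Moreover
$\sess(\bpi^2)=\sess(d^*d+\beta+b)=\beta+2\beta\N_0$, which gives (ii).

Finally, (iv) clearly implies (i).
\end{proof}

\section{Flux and bound states}\label{flux}
We use the gauge of \eqref{dbar}. The idea is to order the zero modes by
their vanishing at the origin. Their leading coefficients are bounded from
below by the spectrum and from above by the flux.

\begin{lemma}\label{basis}
Assume {\rm(A2)} and that $G=(dd^*)^{-1}$ exists as a bounded operator. Then
$\Ker d$ has an orthonormal basis $(e_n)_{n\ge0}$ with
$e_ne^h=c_nz^n+O(|z|^{n+1})$ and $c_n>0$. For $N\ge1$ it satisfies
\begin{equation}\label{BS}
 \frac{c_{N-1}^2}{c_N^2}\le4\sum_{n<N}\sps{e_n}{Ge_n}.
\end{equation}
\end{lemma}
We postpone the proof of the lemma to the end of the section.

\begin{proof}[Proof of Theorem \ref{T3}]
(a) The hypotheses imply that $G$ is bounded. Let $\Pi$ be the orthogonal
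projection onto $\Ker d$, and split $Y=2B_0G-1=Y_+-Y_-$ into its positive
and negative parts. The sum in \eqref{sum} equals $\Tr Y_+$, and we may
assume that it is finite. Then
\[
 \delta_N:=-\sum_{n<N}\sps{e_n}{Ye_n}\longrightarrow
 \delta:=\Tr(\Pi Y_-\Pi)-\Tr(\Pi Y_+\Pi)\in[-\Tr Y_+,\infty].
\]
We claim that $\Phi\ge\delta$, which implies \eqref{sum}. If not, choose
real numbers with $\Phi<\tau<\tau'<\delta$. The right side of \eqref{BS}
equals $2(N-\delta_N)/B_0$. Multiplying these inequalities and using
$1-t\le e^{-t}$, we find
\begin{equation}\label{upper}
 c_N^{-2}\le c_0^{-2}\Big(\frac2{B_0}\Big)^NN!
 \prod_{n=1}^N\Big(1-\frac{\delta_n}n\Big)
 \le C\Big(\frac2{B_0}\Big)^NN!\,N^{-\tau'}.
\end{equation}

Let $m(r)$ be the mean of $h$ over the circle $|z|=r$. Then
$m'(r)=B_0r/2+\phi(r)/r$, so that $m(r)\le B_0r^2/4+\tau\log r+C$ for
$r\ge1$. The function $\log|z^{-N}e_Ne^h|$ is subharmonic. By Jensen's
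inequality, the mean of $|e_N|^2$ over the circle is therefore at least
$c_N^2r^{2N}e^{-2m(r)}$. Since $\|e_N\|=1$, Stirling's formula gives, for
large $N$ and with constants $a,a'>0$,
\[
 c_N^{-2}\ge a\int_1^\infty r^{2N+1-2\tau}e^{-B_0r^2/2}\,dr
 \ge a'\Big(\frac2{B_0}\Big)^NN!\,N^{-\tau}.
\]
This contradicts \eqref{upper} and proves the claim.

Suppose that \eqref{sum} is an equality. Then $\Phi=\delta=-\Tr Y_+$, which
forces $Y_-\Pi=0$ and $Y_+(1-\Pi)=0$. Hence $\Pi$ commutes with $G$, and
$f=Ge_0$ is a non-zero element of $\Ker d$. By \eqref{dbar},
$e_0=dd^*f=2Bf$. So $B=e_0/(2f)$ is meromorphic and real, and hence constant.
Since $\Phi$ is finite, $B\equiv B_0$.

For the other parts we note that $\Ker d$ and $\Ker d^*$ are never both
non-trivial. Indeed, if $F_1e^{-h}$ and $\overline{F_2}e^h$ are in $L^2$, then
the entire function $F_1F_2$ is integrable and hence zero.

(b) For these fields $\sess(dd^*)=2B_0\N$, and $0$ is an isolated point of
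$\sigma(d^*d)$ \cite[Lemma 2]{KS}. Thus $\Ker d\neq\{0\}$ and
$\Ker d^*=\{0\}$. If $b\not\equiv0$ and there is no eigenvalue in $(0,l_1)$,
then (a) gives $\Phi>0$.

(c) After changing the sign of $B$ if necessary, we have $\Ker d^*=\{0\}$.
Then $dd^*\ge2B_0$, and (a) applies with an empty sum. If $\overline B$
exists and is smaller than $B_0$, then $\Phi=-\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basis}]
A punctured neighbourhood of $0$ lies in the resolvent set of $\DA$. Up to
constants, $\Pi$ and $d^*G$ are blocks of the integrals of
$(\DA-\zeta)^{-1}$ and $\zeta^{-1}(\DA-\zeta)^{-1}$ over a small circle around
$0$. So both are regular.

Let $\eta=\chi e^{-h}$, where $\chi\in C_0^\infty$ equals $1$ near the origin.
Then $(d\eta)/z$ is bounded and has compact support. The function
$u=d^*G\big((d\eta)/z\big)$ is rapidly decreasing, and $d(\eta-zu)=0$.
Moreover $\eta-zu\neq0$, because $\eta/z\notin L^2$. Multiplying this zero
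mode by integer powers of $z$, we obtain zero modes of every vanishing order
at the origin.

Let $\mathcal M_N$ consist of the zero modes $Fe^{-h}$ with $F=O(|z|^N)$. By
Cauchy's formula, each Taylor coefficient of $F$ is the scalar product of
$Fe^{-h}$ with a bounded function of compact support. Hence $\mathcal M_N$ is
closed, and $\Ker d\ominus\mathcal M_N$ is spanned by images of such
functions under $\Pi$. These images are rapidly decreasing. The spaces
$\mathcal M_n\ominus\mathcal M_{n+1}$ are one-dimensional, and
$\bigcap_N\mathcal M_N=\{0\}$. This yields the basis $(e_n)$ and shows that
each $e_n$ is rapidly decreasing.

Let $\Pi_N$ be the projection onto the span of $e_0,\dots,e_{N-1}$, and let
$n<N$. The set $(\Pi-\Pi_N)C_0^\infty$ is dense in $\mathcal M_N$ and consists
of rapidly decreasing functions $\varphi$. For these, $z\varphi\in\mathcal M_N$
and so $\sps{\varphi}{\bar ze_n}=0$. Therefore $\Pi\bar ze_n=\Pi_N\bar ze_n$.

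Next, $\|ze_n\|=\|\bar ze_n\|$. The matrices $\Pi_Nz\Pi_N$ and
$\Pi_N\bar z\Pi_N$ are adjoint to each other, so they have the same
Hilbert--Schmidt norm. It follows that
\[
 \sum_{n<N}\|(1-\Pi_N)ze_n\|^2=\sum_{n<N}\|(1-\Pi)\bar ze_n\|^2
 =4\sum_{n<N}\sps{e_n}{Ge_n}.
\]
In the last step we used $\|(1-\Pi)v\|^2=\sps{dv}{G\,dv}$ and
$d(\bar ze_n)=-2\ri e_n$. Finally,
$ze_{N-1}-(c_{N-1}/c_N)e_N\in\mathcal M_{N+1}$. Hence the term $n=N-1$ on the
left is at least $c_{N-1}^2/c_N^2$.
\end{proof}

\section{Electric potentials}\label{electric}
We first construct, for zero magnetic field, a state that is localized in
energy and in space with constants independent of the potential. Let
$D_{\mathbf 0}=\bsig\cdot\bp$, and let $\Theta(u,v)=(\bar v,-\bar u)$ be the
time reversal. It is antiunitary and $\Theta^2=-1$. It anticommutes with
$\sigma_1$ and $\sigma_2$, and it commutes with $D_{\mathbf 0}$ and with real
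potentials.

\begin{lemma}\label{vortex}
Let $W\in L^p(\R^2)$ be real, $2<p<\infty$, and let $\kappa>0$. There is a
normalized $\psi\in H^1(\R^2;\C^2)$ with
\[
 \|(D_{\mathbf 0}+W)\psi\|^2\le\kappa,\qquad \||\bx|\psi\|^2\le1/\kappa .
\]
\end{lemma}
\begin{proof}
Regard $L^2(\R^2;\C^2)$ as a real Hilbert space with scalar product
$\operatorname{Re}\sps{\cdot}{\cdot}$. For $s\in[0,1]$ the real-linear operator
\[
 Z_s=\ri(D_{\mathbf 0}+sW)+\kappa z\Theta
\]
is skew-symmetric on $\{\psi\in H^1:|\bx|\psi\in L^2\}$. The anticommutator
of its two terms is
$\ri\kappa[D_{\mathbf 0},z]\Theta=\kappa(\sigma_1+\ri\sigma_2)\Theta$, which
maps $\psi=(u,v)$ to $(-2\kappa\bar u,0)$. Hence
\begin{equation}\label{Z}
 \|Z_s\psi\|^2=\|(D_{\mathbf 0}+sW)\psi\|^2+\kappa^2\||\bx|\psi\|^2
 +2\kappa\operatorname{Re}\int u^2 .
\end{equation}
On the components $\operatorname{Re}u$, $\operatorname{Im}u$ and $v$, the
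operator $-Z_0^2$ acts as $\bp^2+\kappa^2|\bx|^2$ plus $2\kappa$, $-2\kappa$
and $0$, respectively. Its eigenspaces are finite-dimensional and invariant
under $Z_0$, and they span a core. So $Z_0$ is skew-adjoint with compact
resolvent. Its kernel is the real line through
$(\ri e^{-\kappa|\bx|^2/2},0)$.

The potential $W$ is a compact operator from $H^1$ to $L^2$. Thus all $Z_s$
are skew-adjoint, with compact resolvents that are norm continuous in $s$.
The non-zero eigenvalues of the complexification of $Z_s$ come in conjugate
pairs. Hence the parity of $\dim_\R\Ker Z_s$ does not depend on $s$, and
$Z_1\psi=0$ for some normalized $\psi$. This equation gives
$\|(D_{\mathbf 0}+W)\psi\|=\kappa\||\bx|\psi\|$. Then \eqref{Z} gives
$2\kappa^2\||\bx|\psi\|^2\le2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $E\in\R$ and $\kappa>0$. For large $R$ let $\Omega$ be a disc of radius
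$R$ whose centre $\by$ satisfies $|\by|=3R$. Put
$\beta_R=\|\one_{\{|\bx|>R\}}B\|_\infty$. After a gauge transformation, $\bA$
is on $\Omega$ the transversal potential centred at $\by$. There
$|\bA(\bx)|\le\beta_R|\bx-\by|/2$.

Apply Lemma \ref{vortex}, with the origin moved to $\by$, to
$W=(V-E)\one_\Omega$. Let $\varphi=\chi\psi$, where
$\chi\in C_0^\infty(\Omega;[0,1])$ equals $1$ for $|\bx-\by|\le R/2$ and
$|\nabla\chi|\le C/R$. Then $\|\varphi\|^2\ge1-4/(\kappa R^2)$. Since
$(H-E)\Theta\varphi=\Theta(D_{\mathbf 0}+W+\bsig\cdot\bA)\varphi$, the
parallelogram law gives
\begin{align*}
 \tfrac12\|(H-E)\varphi\|^2+\tfrac12\|(H-E)\Theta\varphi\|^2
 &=\|(D_{\mathbf 0}+W)\varphi\|^2+\||\bA|\varphi\|^2\\
 &\le\Big(\sqrt\kappa+\frac CR\Big)^2+\frac{\beta_R^2}{4\kappa}.
\end{align*}
Of $\varphi$ and $\Theta\varphi$ we keep the one with the smaller
contribution. As $R\to\infty$ these functions tend weakly to zero and their
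norms tend to one. By Weyl's criterion,
\[
 \operatorname{dist}(E,\sess(H))^2\le\kappa+\frac{\beta^2}{4\kappa}.
\]
The infimum of the right side over $\kappa>0$ is $\beta$.
\end{proof}

\section{Higher dimensions}\label{higher}
\begin{proof}[Proof of Theorem \ref{T5}]
We may assume that $g':=E'-E-2\Lambda>0$. In $L^2(\R^n;\Sigma)$ consider
$S_s=\bpi^2+V+s\mathcal R$ for $s\in[0,1]$. By \eqref{lichn}, $S_1=D^2+V$, and
none of the $S_s$ has spectrum in $(E+\Lambda,E'-\Lambda)$. The spectral
projections $P_s$ below this interval are regular and norm continuous in $s$.
They are also even. (Statements about parity are to be ignored if $n$ is
odd.)

Two projections with $\|P-P'\|<1$ are intertwined by the unitary operator
\[
 \big(P'P+(1-P')(1-P)\big)\big(1-(P-P')^2\big)^{-1/2};
\]
see \cite[Sections I.4.6 and I.6.8]{Ka}. Hence $P_1=\mathcal UP_0\,\mathcal U^*$
for a regular even unitary $\mathcal U$. Since $P_0$ commutes with $\gamma_1$,
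the operator $J=\mathcal U\gamma_1P_0\,\mathcal U^*$ is regular, odd and
self-adjoint, and $J^2=P_1$. Write $P=P_1$ and $Q=1-P$. Then $QDQ+J$ differs
from $D$ by a regular odd self-adjoint operator, and $J$ is invertible in
$\Ran P$. By Lemma \ref{index} there are normalized $\psi_k\in\Ran Q$ with
$QD\psi_k\to0$. On the other hand
$\|D\psi_k\|^2\ge E'-\Lambda-\sup V$. Therefore
\begin{equation}\label{offdiag}
 E'-\Lambda-\sup V\le\|QDP\|^2 .
\end{equation}

Let $f\in\Ran P$. As $V$ is Lipschitz, $D^2f=S_1f-Vf$ belongs to the domain
of $D$, and $S_1Df-DS_1f=\ri(\gamma\cdot\nabla V)f$. Integrating the derivative
of $e^{-tS_1}QDPe^{tS_1}$ we obtain
\[
 QDP=\ri\int_0^\infty e^{-tS_1}Q\,(\gamma\cdot\nabla V)\,Pe^{tS_1}\,dt .
\]
Thus $\|QDP\|\le\|\nabla V\|_\infty/g'$, and \eqref{offdiag} gives the
inequality. If $V=0$, then $E\ge0$ and $E'-\Lambda\ge g'$, so $g'>0$ is
impossible.
\end{proof}

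\appendix
\section{Limits of translates}\label{appA}
\begin{proof}[Proof of Lemma \ref{limits}]
Let $S_k$ be the operator with the fields $(B,V)(\cdot+\by_k)$ in the gauge
\eqref{gauge}. Then $S_k=\mathcal T_kS\mathcal T_k^*$, where $\mathcal T_k$ is
a translation followed by a gauge transformation.

(a) Let $\zeta\notin\R$, $u\in L^2$ and $v_k=(S_k-\zeta)^{-1}u$. The functions
$v_k$ and $(\bp-\bA_k)v_k$ are bounded in $L^2$. Every subsequence of $(v_k)$
thus has a further subsequence which converges to some $v$, weakly in $L^2$
and in $H^1_{\rm loc}$, and strongly in $L^2_{\rm loc}$. The function $v$ lies
in the form domain of $S_\infty$ and solves $(S_\infty-\zeta)v=u$ weakly.
Hence the resolvents converge weakly. They converge strongly, because
$\|v_k\|^2=\operatorname{Im}\sps{u}{v_k}/\operatorname{Im}\zeta$.

It follows that $\varphi(S_k)\to\varphi(S_\infty)$ strongly for every bounded
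continuous $\varphi$, and so $\sigma(S_\infty)\subset\sigma(S)$. If $\varphi$
has compact support disjoint from $\sess(S)$, then $\varphi(S)$ is compact.
If also $|\by_k|\to\infty$, then $\mathcal T_k^*\to0$ weakly, and hence
$\varphi(S_\infty)=0$.

(b) Let $P_k$, $k\le\infty$, be the spectral projection of $S_k$ below $\mu$.
By (a), $P_k\to P_\infty$ strongly. We need two further properties.

First, if $\chi$ is bounded and has compact support, then $\chi P_k$ is compact
and $\chi P_k\to\chi P_\infty$ in norm. Indeed, if $u_k\to u$ weakly, then
$P_ku_k\to P_\infty u$ weakly, and this sequence is bounded in
$H^1_{\rm loc}$. By Rellich's theorem $\chi P_ku_k\to\chi P_\infty u$ in norm.

Second, $\|[P_k,\varphi]\|\le C\|\nabla\varphi\|_\infty$ for bounded Lipschitz
functions $\varphi$, uniformly in $k$. This follows from the contour integral
for $P_k$ and the form identity
$[\varphi,\bpi^2]=\ri(\bpi\cdot\nabla\varphi+\nabla\varphi\cdot\bpi)$.

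For every $\varepsilon>0$, the function $U$ is the sum of a bounded function
of compact support and a bounded function with gradient at most
$\varepsilon$. So the commutators $[U,P_k]$ are compact and converge in norm
to $[U,P_\infty]$. By the strong convergence of $P_k$, the compact operators
$C_k=[U,P_k]P_k$ converge in norm as well.

Put $F_k=P_kUP_k+1-P_k$. Then $F_k^*F_k=1-C_k^*C_k$, and the same formula
with $U^*$ in place of $U$ holds for $F_kF_k^*$. Thus $F_k$ is Fredholm, and
both products converge in norm. Choose $t\in(0,1)$ outside the spectra of
their limits. The two products have the same non-zero eigenvalues, so
\[
 \ind F_k=\rank\one_{[0,t]}(F_k^*F_k)-\rank\one_{[0,t]}(F_kF_k^*).
\]
Hence $\ind F_k=\ind F_\infty=\nu(S_\infty,\mu)$ for large $k$.

Finally, $F_k$ is unitarily equivalent to
$P_\mu U(\cdot-\by_k)P_\mu+1-P_\mu$. The bounded function $U(\cdot-\by_k)-U$
vanishes at infinity, so its product with $P_\mu$ is compact. Therefore
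$\ind F_k=\nu(S,\mu)$.
\end{proof}

\section{Zero sets of solutions}\label{appB}
\begin{proof}[Proof of Lemma \ref{zeros}]
We follow the argument of \cite{FG}. In the gauge \eqref{gauge} the equation
reads $\Delta u=2\ri\bA\cdot\nabla u+(|\bA|^2-W)u$, with locally bounded
coefficients. Suppose that the zero set $\mathcal Z$ of $u$ has positive
measure, and let $\Omega_r$ be the disc of radius $r$ around a density point
of $\mathcal Z$. For small $r$ the inequalities of H\"older, Sobolev and
Caccioppoli give
\[
 \int_{\Omega_r}|u|^2
 \le|\Omega_r\setminus\mathcal Z|^{1/2}\,\|u\|_{L^4(\Omega_r)}^2
 \le\frac{C|\Omega_r\setminus\mathcal Z|^{1/2}}{r}\int_{\Omega_{2r}}|u|^2 .
\]
The factor in front of the last integral tends to zero with $r$. By iteration,
$\int_{\Omega_r}|u|^2=O(r^N)$ for every $N$. A function in $H^1_{\rm loc}$
which locally satisfies $|\Delta u|\le C(|u|+|\nabla u|)$ and has such a zero
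of infinite order vanishes identically \cite[Theorem 17.2.6]{Ho}. This is a
contradiction.
\end{proof}

\end{document}
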